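\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\title{\bf Comparison and Shocks for Quasi-linear Path-Dependent PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study path-dependent PDEs whose uniformly elliptic diffusion coefficient depends on the unknown. These are the equations of coupled forward-backward SDEs with path-dependent data. Unlike their semilinear and Markovian counterparts, they form shocks. For every smooth nonconstant diffusion matrix $a(u)$, we construct a terminal condition, with bounded Fr\'echet derivatives of all orders, for which comparison fails, no continuous viscosity solution exists, and the forward-backward SDE has a continuum of strong solutions. Thus the wellposedness theorem of Ma, Protter and Yong and of Delarue does not extend to path space. We then prove the comparison principle that survives: a semicontinuous subsolution lies below a semicontinuous supersolution as soon as their data are strictly ordered. No smallness, monotonicity or regularity of the solutions is required. As a consequence, extremal semi-solutions exist, and at any given point they coincide for all but countably many shifts of the data.
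\end{abstract}

\section{Introduction}

This paper is concerned with the wellposedness of the quasilinear path-dependent partial differential equation (PPDE)
\begin{equation}\label{ppde-intro}
-\pa_tu-\tfrac12\,\sigma\sigma^{\rm T}(t,\om_t,u):\pa^2_{\om\om}u-F\big(t,\om,u,\sigma^{\rm T}(t,\om_t,u)\pa_\om u\big)=0,\qquad u(T,\cdot)=\xi .
\end{equation}
Here $\om$ is a continuous path in $\R^d$, the derivatives are those of Dupire \cite{Dupire}, and $\sigma$ is uniformly elliptic. The generator $F$ and the terminal condition $\xi$ depend on the whole path. Formally, $u$ is the decoupling field $Y_t=u(t,X)$ of the forward-backward stochastic differential equation (FBSDE)
\begin{equation}\label{fbsde-intro}
dX_t=\sigma(t,X_t,Y_t)dW_t,\qquad dY_t=-F(t,X,Y_t,Z_t)dt+Z_t\cdot dW_t,\qquad Y_T=\xi(X).
\end{equation}

Two special cases are well understood. If $\sigma$ does not depend on $u$, the equation is semilinear, and comparison is due to Ekren, Keller, Touzi and Zhang \cite{EKTZ} and to Ren, Touzi and Zhang \cite{RTZ}, whose paper is our starting point. If $F$ and $\xi$ depend only on the current position, then \eqref{fbsde-intro} has a unique solution on any horizon. This was proved by Ma, Protter and Yong \cite{MPY} for smooth data and by Delarue \cite{Delarue} for Lipschitz data.

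Neither line of work covers \eqref{ppde-intro}. Comparison has been extended to fully nonlinear PPDEs in \cite{ETZ1,ETZ2,RTZ2,Zhou,CGRR,TangZhou}. To our knowledge, all such results require the nonlinearity to be Lipschitz or monotone in $u$ uniformly in the second derivative, which rules out a diffusion coefficient depending on $u$. For non-Markovian FBSDEs, wellposedness is known on short horizons or under structural conditions \cite{Antonelli,MWZZ,HRT}. The question is whether uniform ellipticity gives global wellposedness on path space, as it does in finite dimension.

Our first contribution is a negative answer (Theorem \ref{thm:shock}). Take $F=0$ and any smooth $\sigma=\sigma(u)$ with $\sigma\sigma^{\rm T}$ nonconstant. We construct an infinitely smooth $\xi$ for which comparison fails on all of $[0,T/2]\times\Omega$, and for which the initial values of the strong solutions of \eqref{fbsde-intro} fill an interval. Among these equations, comparison therefore holds exactly for the semilinear ones. The heuristic reason is that a path carries its quadratic variation $q$, and on functions of $(t,q)$ the one-dimensional equation becomes the conservation law $\pa_tu+\sigma^2(u)\pa_qu=0$. A continuous functional cannot read $q$. However, each crude estimate of $q$ steepens the solution a little, and infinitely many of them, at accumulating dates, produce a shock.

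Our second contribution is a global theory which accommodates these shocks. We prove that a subsolution lies strictly below a supersolution whenever their data are strictly ordered (Theorem \ref{thm:comparison}). In the semilinear case this is a routine reformulation of comparison. Here it is not, since adding a constant to $u$ changes the diffusion coefficient. We deduce that there are a largest subsolution and a smallest supersolution, that they bracket every solution of \eqref{fbsde-intro}, and that they agree at a given point for all but countably many shifts of the data (Theorem \ref{thm:wellposed}). The picture resembles the level set theory of mean curvature flow \cite{EvansSpruck}, in which only countably many levels can fatten.

As in \cite{RTZ}, the comparison proof does not use the Crandall--Ishii lemma. It inserts a classical solution of a path-frozen equation between the two semi-solutions, a device that goes back to \cite{ETZ2}. The new point is that the interior estimates for the inserted solution renew the gap between the semi-solutions at a size that does not depend on the previous gap. The induction then ends after finitely many steps. We also use a variant of the Borwein--Preiss principle \cite{BP}, which was applied on path space in \cite{Zhou,CGRR}, and the half-relaxed limits of \cite{BS}. The counterexample borrows the accumulating dates of Tsirelson \cite{Tsirelson} and Barlow \cite{Barlow}, and the backward iteration of contractions \cite{DF}. A link between \emph{degenerate} Markovian FBSDEs and conservation laws appears in \cite{CarmonaDelarue}.

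Our positive results have two limitations. They require $\sigma$ to depend on the path only through $(\om_t,u)$, and the case of a general $\sigma(t,\om,u)$ remains open. Also, they locate the solutions of \eqref{fbsde-intro} but do not assert that one exists.

The paper is organized as follows. Section \ref{sec:prelim} fixes the setting. Section \ref{sec:visc} defines viscosity solutions and proves partial comparison. Section \ref{sec:comparison} states the main results and proves the comparison theorem. Section \ref{sec:existence} constructs the extremal semi-solutions, and Section \ref{sec:shock} constructs the shock. Two technical proofs are given in Section \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega:=\{\om\in C([0,T];\R^d):\om_0=0\}$, $\Theta:=[0,T]\times\Omega$ and $\|\om\|_t:=\sup_{s\le t}|\om_s|$. For $\theta=(t,\om)$ and $\theta'=(t',\om')$, set
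\[
\dd(\theta,\theta'):=|t-t'|+\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}\|_T .
\]
Points at distance zero are identified, which makes $\Theta$ a Polish space. The \emph{endpoint} of $\theta$ is $[\theta]:=(t,\om_t)$. For a function $w(t,x)$ we write $w[\theta]:=w(t,\om_t)$. We write $\theta'\succeq\theta$ if $t'\ge t$ and $\om'=\om$ on $[0,t]$, and we then set
\[
r(\theta,\theta'):=\sup_{t\le s\le t'}|\om'_s-\om_t| .
\]

A \emph{cylinder} is a set $Q=[t_0,t_1]\times\ol B$, where $B$ is an open ball and $t_1\le T$. Its parabolic boundary $\pa Q$ consists of the points with $t=t_1$ or $x\in\pa B$. The cylinder $\frac12Q$ has the same initial time and center as $Q$, and half its length and radius. If $[\theta]\in Q$, we denote by $\cC(\theta,Q)$ the closed set of all $\theta'\succeq\theta$ such that $(s,\om'_s)\in Q$ for $s\in[t,t']$.

Fix a weight $\ell$, either $\ell(z)=1$ or $\ell(z)=1+|z|$. The following assumption is in force throughout.

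\begin{assum}\label{assum}
There are a constant $L$ and a bounded modulus of continuity $\rho$ such that:

\noindent{\rm (i)} $\sigma:[0,T]\times\R^d\times\R\to\R^{d\times d}$ satisfies $|\sigma|\le L$, $a:=\sigma\sigma^{\rm T}\ge L^{-1}I_d$, and
\[
|\sigma(t,x,y)-\sigma(t',x',y')|\le L\big(|t-t'|^{1/2}+|x-x'|+|y-y'|\big);
\]
{\rm (ii)} $F:\Theta\times\R\times\R^d\to\R$ satisfies $|F(\cdot,0,0)|\le L$ and
\[
|F(\theta,y,z)-F(\theta',y',z')|\le\rho(\dd(\theta,\theta'))\,\ell(z)+L(1+|z|)|y-y'|+L|z-z'|;
\]
{\rm (iii)} $\xi:\Omega\to\R$ satisfies $|\xi|\le L$ and $|\xi(\om)-\xi(\om')|\le\rho(\|\om-\om'\|_T)$.
\end{assum}

With $\ell(z)=1+|z|$, the generator may contain a term $z\cdot\sigma^{-1}b(t,\om,y)$. By Girsanov's theorem, this covers a path-dependent drift $b(t,X,Y)$ in \eqref{fbsde-intro}.

For $\la\in\R$, let $F^\la:=F+\la\ell$ and
\[
G^\la(\theta,y,p,\gamma):=\tfrac12a([\theta],y):\gamma+F^\la\big(\theta,y,\sigma^{\rm T}([\theta],y)p\big).
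\]
Note that $G^\la$ is bounded and Lipschitz on bounded sets of $(y,p,\gamma)$, uniformly in $\theta$. We embed \eqref{ppde-intro} in the family of problems
\begin{equation}\tag{$P_\la$}
-\pa_tu-G^\la(\theta,u,\pa_\om u,\pa^2_{\om\om}u)=0\ \text{ for }t<T,\qquad u(T,\cdot)=\xi+\la .
\end{equation}
For a smooth function $w(t,x)$, we write
\[
\LL^\la w(\theta):=-\pa_tw[\theta]-G^\la\big(\theta,w[\theta],Dw[\theta],D^2w[\theta]\big).
\]

\begin{defn}\label{def:fbsde}
An \emph{FBSDE solution} for $(P_\la)$ from $\theta=(t,\om)$ is a triple $(X,Y,Z)$ of progressively measurable processes, on some filtered space carrying a Brownian motion $W$, with the following properties: $X=\om$ on $[0,t]$; $Y$ is bounded and $Y_t$ is deterministic; and \eqref{fbsde-intro} holds on $[t,T]$ with $(F^\la,\xi+\la)$ in place of $(F,\xi)$. The solution is \emph{strong} if it is adapted to the augmented filtration of $W$.
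\end{defn}

We shall need one classical result on finite-dimensional equations.

\begin{prop}\label{prop:dirichlet}
Let $Q$ be a cylinder, $\theta_0\in\Theta$, and $g\in C^\infty(Q)$ with $|g|\le M$. There is $w\in C(Q)\cap C^{1,2}(Q\setminus\pa Q)$ with $w=g$ on $\pa Q$ and
\[
-\pa_tw-\tfrac12a(t,x,w):D^2w-F^\la\big(\theta_0,w,\sigma^{\rm T}(t,x,w)Dw\big)=0\quad\text{in }Q\setminus\pa Q .
\]
Moreover $|w|+|\pa_tw|+|Dw|+|D^2w|\le K$ on $\frac12Q$, where $K$ depends only on $d,L,\la,M$ and the length and radius of $Q$.
\end{prop}

See \cite[Chapters IV, VII, VIII and XII]{Lieberman}. We recall why $K$ depends on $g$ only through $M$. The maximum principle bounds $w$. The last term of the equation can then be written as $\beta\cdot Dw+f$ with $\beta$ and $f$ bounded, so the Krylov--Safonov estimate \cite{KS} gives an interior H\"older bound for $w$, hence for $a(t,x,w)$. The interior $W^{1,2}_p$ and Schauder estimates give the rest. Existence follows from the global H\"older and $W^{1,2}_p$ estimates by the Leray--Schauder theorem.

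\section{Viscosity solutions of quasilinear path-dependent PDEs}\label{sec:visc}

\subsection{Definition via semijets}

Let $\theta=(t,\om)$ with $t<T$. The set $\ul\cJ u(\theta)$ consists of the triples $(\alpha,p,\gamma)$, with $\gamma$ symmetric, such that
\[
u(\theta')\le u(\theta)+\alpha(t'-t)+p\cdot\delta+\tfrac12\gamma\delta\cdot\delta+o\big(t'-t+r(\theta,\theta')^2\big),\qquad\delta:=\om'_{t'}-\om_t,
\]
as $\theta'\to\theta$ with $\theta'\succeq\theta$. We set $\ol\cJ u(\theta):=-\ul\cJ(-u)(\theta)$.

\begin{defn}\label{def:visc}
(i) A \emph{subsolution} of $(P_\la)$ is a bounded upper semicontinuous function $u$ on $\Theta$ such that $u(T,\cdot)\le\xi+\la$, and $-\alpha-G^\la(\theta,u(\theta),p,\gamma)\le0$ whenever $t<T$ and $(\alpha,p,\gamma)\in\ul\cJ u(\theta)$.

\noindent(ii) A \emph{supersolution} is a bounded lower semicontinuous function which satisfies the reverse inequalities, with $\ol\cJ$ in place of $\ul\cJ$.

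\noindent(iii) A \emph{viscosity solution} is a function which is both.
\end{defn}

\begin{rem}\label{rem:ETZ}
Under a law with bounded drift and diffusion started from $\theta$, the expectation of $r^2$ at a stopping time $\tau$ is at most $C\,\E[\tau-t]$. Hence, if $(\alpha,p,\gamma)\in\ul\cJ u(\theta)$ and $\e>0$, the paraboloid $(\alpha+\e,p,\gamma)$ is tangent in mean to $u$ in the sense of \cite{ETZ1,RTZ2}. Bounded semicontinuous semi-solutions in that sense are therefore semi-solutions in ours. Our comparison and non-existence results apply to them as well.
\end{rem}

\subsection{A fundamental lemma}

The next lemma produces points of tangency in the absence of local compactness. Its proof is in the Appendix.

\begin{lem}\label{lem:BP}
Let $Q=[t_0,t_1]\times\ol B$, $[\theta_0]\in Q$ and $\eta>0$. Let $f$ be bounded and upper semicontinuous on $\cC:=\cC(\theta_0,Q)$. There exist $\hat\theta\in\cC$ and a function $\psi(x)=\eta\sum_{k\ge1}2^{-k}|x-x_k|^2$, with all $x_k\in\ol B$, such that $f(\hat\theta)\ge f(\theta_0)$ and
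\[
f(\theta)-\psi[\theta]\le f(\hat\theta)-\psi[\hat\theta]+O\big(r(\hat\theta,\theta)^3\big)\qquad\text{for }\theta\in\cC,\ \theta\succeq\hat\theta .
\]
\end{lem}

\subsection{Partial comparison}

The two results below are stated for subsolutions. The symmetric statements hold for supersolutions.

\begin{prop}\label{prop:partial}
Let $u$ be a subsolution of $(P_\la)$, $Q$ a cylinder, $[\theta_0]\in Q$ and $w\in C^{1,2}(Q)$. Assume that $\LL^\la w\ge0$ on $\cC(\theta_0,Q)$, and that $u(\theta)\le w[\theta]$ for all $\theta\in\cC(\theta_0,Q)$ with $[\theta]\in\pa Q$. Then $u(\theta_0)\le w[\theta_0]$.
\end{prop}

\begin{proof}
Suppose not. Let $C$ be a Lipschitz constant of $G^\la$ in $y$ on a bounded set containing the values of $(u,Dw,D^2w)$ and $(w,Dw,D^2w)$. Apply Lemma \ref{lem:BP} to $f(\theta):=e^{(C+1)t}(u(\theta)-w[\theta])$. Then
\[
m:=u(\hat\theta)-w[\hat\theta]\ge e^{-(C+1)T}f(\theta_0)>0,
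\]
so $[\hat\theta]\notin\pa Q$. Hence all extensions of $\hat\theta$ close to it belong to $\cC(\theta_0,Q)$. Along them, $u$ is bounded above, up to $O(r^3)$, by the smooth function $w+e^{-(C+1)t}(\psi-\psi[\hat\theta]+f(\hat\theta))$, with equality at $\hat\theta$. Therefore
\[
\big(\pa_tw[\hat\theta]-(C+1)m,\ Dw[\hat\theta]+O(\eta),\ D^2w[\hat\theta]+O(\eta)\big)\in\ul\cJ u(\hat\theta).
\]
The subsolution property gives $\LL^\la w(\hat\theta)+(C+1)m-Cm\le O(\eta)$. This is impossible for small $\eta$.
\end{proof}

As a first consequence, a subsolution can be followed for a short time with little loss.

\begin{lem}\label{lem:advance}
For all $M,\eta>0$ there is $\tau(\eta)>0$ with the following property. Let $u$ be a subsolution of $(P_\la)$ with $|u|\le M$, let $\theta=(t,\om)$, and let $t\le s\le(t+\tau(\eta))\wedge T$. Then there is $\theta'=(s,\om')\succeq\theta$ such that $r(\theta,\theta')\le\eta$ and $u(\theta')\ge u(\theta)-\eta$.
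\end{lem}

\begin{proof}
We may assume $s>t$. Let $Q:=[t,s]\times\ol B(\om_t,\eta)$, and let $S$ be the supremum of $u$ over the points of $\cC(\theta,Q)$ with time $s$. Set
\[
w(t',x):=S+2M\eta^{-2}|x-\om_t|^2+N(s-t').
\]
Then $u\le w$ at the points ending in $\pa Q$. If $N(s-t)\le1$, then $(w,Dw,D^2w)$ takes values in a bounded set depending only on $M$ and $\eta$. Choose $N\ge1$ to bound $|G^\la|$ on this set, so that $\LL^\la w\ge0$. Proposition \ref{prop:partial} gives $u(\theta)\le S+N(s-t)$. It suffices to take $\tau(\eta):=(1\wedge\frac\eta2)/N$.
\end{proof}

\section{Comparison result}\label{sec:comparison}

\subsection{Main results}

\begin{thm}[Strict comparison]\label{thm:comparison}
Let $\la<\la'$. Let $u$ be a subsolution of $(P_\la)$ and $v$ a supersolution of $(P_{\la'})$. There is $\eta>0$ such that
\[
u(t,\om)+\eta\le v(t,\om')\qquad\text{for all }t\in[0,T]\text{ and }\|\om-\om'\|_t\le\eta .
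\]
\end{thm}

\begin{thm}[Generic wellposedness]\label{thm:wellposed}
For every $\la$, problem $(P_\la)$ has a largest subsolution $\ol u^\la$ and a smallest supersolution $\ul u^\la$. Both equal $\xi+\la$ at time $T$. Moreover:

\noindent{\rm (i)} $\ul u^\la\le\ol u^\la<\ul u^{\la'}$ on $\Theta$ whenever $\la<\la'$.

\noindent{\rm (ii)} Every FBSDE solution for $(P_\la)$ from $(t,\om)$ satisfies $\ul u^\la(s,X)\le Y_s\le\ol u^\la(s,X)$ a.s., for each $s\in[t,T]$.

\noindent{\rm (iii)} For each $\theta$, we have $\ul u^\la(\theta)=\ol u^\la(\theta)$ for all but countably many $\la$.

\noindent{\rm (iv)} For all but countably many $\la$, the functions $\ul u^\la$ and $\ol u^\la$ coincide, and are continuous, at every point of a dense $G_\delta$ subset of $\Theta$.
\end{thm}

At a point $\theta$ where $\ul u^\la=\ol u^\la$, every subsolution is below every supersolution, and all FBSDE solutions from $\theta$ have the same initial value. The next result shows that the exceptional values of $\la$ do occur, even for the smoothest data.

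\begin{thm}[Shocks]\label{thm:shock}
Let $F=0$, and let $\sigma=\sigma(y)$ be of class $C^\infty$ with $a=\sigma\sigma^{\rm T}$ nonconstant. There exist $y_-<y_+$ and a bounded function $\xi:\Omega\to\R$, with bounded Fr\'echet derivatives of all orders, such that problem $(P_0)$ has the following properties.

\noindent{\rm (i)} For all $(t,\om)\in[0,T/2]\times\Omega$ and $y\in[y_-,y_+]$, there is a strong FBSDE solution from $(t,\om)$ with $Y_t=y$.

\noindent{\rm (ii)} Comparison fails: $\ul u^0\le y_-<y_+\le\ol u^0$ on $[0,T/2]\times\Omega$.

\noindent{\rm (iii)} There is no viscosity solution in the sense of Definition \ref{def:visc}.
\end{thm}

\begin{cor}
Let $F=0$ and let $\sigma=\sigma(y)$ be of class $C^\infty$. Comparison holds for $(P_0)$, for every bounded uniformly continuous $\xi$, if and only if $\sigma\sigma^{\rm T}$ is constant.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:shock}. Conversely, let $a$ be constant and take $\ell=1$. If $v$ is a supersolution of $(P_0)$ and $\la>0$, then $v+\la(1+T-t)$ is a supersolution of $(P_\la)$. Apply Theorem \ref{thm:comparison} and let $\la\downarrow0$.
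\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

The data $(F^\la,\xi+\la)$ satisfy Assumption \ref{assum} with a larger $L$. We may thus assume that $u$ is a subsolution of $(P_0)$ and $v$ a supersolution of $(P_\la)$, with $\la>0$. Let $M$ bound $|u|$ and $|v|$, and let $\tau(\cdot)$ be given by Lemma \ref{lem:advance} for both functions. Fix $R\in(0,\la/8]$ with $\rho(3R)\le\la/8$, and set $h:=\tau(R)\wedge R\wedge T$.

We say that time $t$ is \emph{$\eta$-separated} if
\[
u(t,\om)+\eta\le v(t,\om')\qquad\text{whenever }\|\om-\om'\|_t\le R\text{ and }|\om_t-\om'_t|\le\eta .
\]
This property persists when $\eta$ is decreased.

\medskip
\noindent{\bf 1.} Every $t\in[T-h,T]$ is $R$-separated. Indeed, let $\|\om-\om'\|_t\le R$, and extend both paths up to time $T$ by Lemma \ref{lem:advance} with $\eta=R$. The extensions are at distance at most $3R$. Hence
\[
v(t,\om')-u(t,\om)\ge\la-2R-\rho(3R)\ge R .
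\]
In the remaining steps we find $\eta_0>0$ and $\tau_0\in(0,h]$ with the following property:
\begin{equation}\label{claim}
\begin{array}{c}
\text{if $t^*\in[0,T-h]$ and, for some $\eta>0$, every $t\ge t^*$ is $\eta$-separated,}\\
\text{then every $t\in[(t^*-\tau_0)^+,t^*]$ is $\eta_0$-separated.}
\end{array}
\end{equation}
The constants $\eta_0$ and $\tau_0$ will depend neither on $t^*$ nor on $\eta$. The theorem then follows by applying \eqref{claim} finitely many times.

\medskip
\noindent{\bf 2.} Let $t^*$ and $\eta$ be as in \eqref{claim}. Fix $t\in[(t^*-h)^+,t^*]$ and paths $\om,\om'$ with $\|\om-\om'\|_t\le R$ and $|\om_t-\om'_t|\le R/32$. Put $x_0:=\om_t$, $B:=B(x_0,R/4)$, and
\[
Q:=[t^*,t^*+h]\times\ol B,\qquad\tilde Q:=[t,t^*+h]\times\ol B .
\]
Let $\cC$ and $\cC'$ be the sets of points of $\cC((t,\om),\tilde Q)$ and $\cC((t,\om'),\tilde Q)$, respectively, whose endpoint lies in $Q$. We construct $g\in C^\infty(Q)$ with $|g|\le M$ and
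\begin{equation}\label{insert}
u(\theta)+\eta/4\le g[\theta]\ \text{ on }\cC,\qquad g[\theta]\le v(\theta)-\eta/4\ \text{ on }\cC'.
\end{equation}

Let $\eta':=\frac\eta2\wedge\frac R4$. Take $\theta\in\cC$ and $\theta'\in\cC'$ whose times differ by at most $\tau(\eta')$ and whose final positions differ by at most $\eta'$. By Lemma \ref{lem:advance}, extend the earlier of the two up to the time of the other, at a cost of at most $\eta'$. After time $t$, both paths then lie in $\ol B(x_0,R/2)$. They are therefore at uniform distance at most $R$, and their final positions differ by at most $\eta$. Since their common time is $\eta$-separated, we get $u(\theta)+\eta/2\le v(\theta')$.

Now cover $Q$ by finitely many nonempty relatively open sets $O_i$, of diameter at most $\tau(\eta')$ in time and $\eta'$ in space. Let $g_i:=\eta/4+\sup\{u(\theta):\theta\in\cC,\ [\theta]\in O_i\}$. Then $g_i\le v(\theta')-\eta/4$ for every $\theta'\in\cC'$ ending in $O_i$, and in particular $|g_i|\le M$. Gluing the constants $g_i$ with a smooth partition of unity gives \eqref{insert}.

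\medskip
\noindent{\bf 3.} Let $w$ be given by Proposition \ref{prop:dirichlet} on $Q$, with boundary value $g$, frozen point $\theta_0=(t,\om)$ and parameter $\la/2$. The corresponding constant $K$ does not depend on $\eta,t^*,t,\om,\om'$. Every point of $\cC\cup\cC'$ is at distance at most $2h+R\le3R$ from $\theta_0$. Since $\rho(3R)\le\la/8$ and $\ell\ge1$, it follows that
\begin{equation}\label{strict}
\LL^0w\ge\la/4\qquad\text{and}\qquad\LL^\la w\le-\la/4
\end{equation}
at all points of $\cC\cup\cC'$ which do not end in $\pa Q$.

By continuity, there is a cylinder $Q'$ with $\frac12Q\subset Q'\subset Q\setminus\pa Q$ such that $|w-g|\le\eta/4$ on $\pa Q'$. Note that $w\in C^{1,2}(Q')$. If $\theta\in\cC$ ends in $Q'$, then $\cC(\theta,Q')\subset\cC$, and likewise for $\cC'$. By \eqref{insert}, \eqref{strict} and Proposition \ref{prop:partial}, we obtain
\begin{equation}\label{sandwich}
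u\le w\ \text{ on }\cC\qquad\text{and}\qquad w\le v\ \text{ on }\cC',\qquad\text{at all points ending in }\tfrac12Q .
\end{equation}

\medskip
\noindent{\bf 4.} We now create a gap which does not depend on $\eta$. The function
\[
\chi(s,x):=\big(t^*+\tfrac h2-s\big)\big(\tfrac{R^2}{64}-|x-x_0|^2\big)
\]
vanishes on the parabolic boundary of $\frac12Q$. On $\frac12Q$, the function $w$ and its derivatives are bounded by $K$. By \eqref{strict}, there is thus $\e>0$, depending only on $K,R,h,\la,L,d$, such that
\[
\LL^0(w-\e\chi)\ge0\qquad\text{and}\qquad\LL^\la(w+\e\chi)\le0
\]
at the points of $\cC\cup\cC'$ ending in $\frac12Q$. Proposition \ref{prop:partial} on $\frac12Q$ then improves \eqref{sandwich} to $u\le w-\e\chi$ on $\cC$ and $w+\e\chi\le v$ on $\cC'$, at the same points.

Let $\e_0>0$ be the minimum of $\e\chi(t^*,\cdot)$ on $\ol B(x_0,R/16)$, and set
\[
\eta_0:=\frac R{32}\wedge\frac{2\e_0}{3+3K},\qquad\tau_0:=\tau(\eta_0)\wedge h .
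\]
Suppose that $t\ge t^*-\tau_0$ and $|\om_t-\om'_t|\le\eta_0$. Extend both paths up to time $t^*$ by Lemma \ref{lem:advance} with the constant $\eta_0$. The extensions belong to $\cC$ and $\cC'$, and they end within $\eta_0$ and $2\eta_0$ of $x_0$, respectively. Hence
\[
u(t,\om)\le w(t^*,x_0)+(1+K)\eta_0-\e_0,\qquad v(t,\om')\ge w(t^*,x_0)-(1+2K)\eta_0+\e_0 .
\]
The two bounds differ by $2\e_0-(2+3K)\eta_0\ge\eta_0$. This proves \eqref{claim}.\qed

\section{Existence}\label{sec:existence}

This section proves Theorem \ref{thm:wellposed}. The extremal semi-solutions are obtained as half-relaxed limits of an implicit scheme.

\subsection{An implicit scheme}

Let $L_\la:=L+|\la|$. Then $F^\la$ is $L_\la$-Lipschitz in $z$, and $|F^\la(\theta,y,0)|\le L_\la(1+|y|)$. Let $h=T/n$ with $hL_\la\le1/2$, and $t_i:=ih$. We define Borel functions $u_i$, with $|u_i|\le M_i$, on the polygonal paths with nodes $t_0,\dots,t_i$.

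We start from $u_n:=\xi+\la$ and $M_n:=L_\la$. Given $u_{i+1}$, let $H_i(\om,y)$ be the initial value of the Lipschitz backward SDE on $[0,h]$ with generator $z\mapsto F^\la(t_i,\om,y,z)$ and terminal value
\[
u_{i+1}\big(\om\oplus\sigma(t_i,\om_{t_i},y)W_h\big).
\]
Here $\om\oplus x$ is the polygonal path obtained by appending the increment $x$. Since $\sigma$ is invertible and $W_h$ has a density, the terminal value is continuous in $y$ as an element of $L^2$. Thus $H_i$ is Borel in $\om$ and continuous in $y$.

By Girsanov's theorem, $|H_i(\om,y)|\le M_{i+1}+hL_\la(1+|y|)$. Define $M_i$ by $1+M_i=(1+M_{i+1})/(1-hL_\la)$. Then $H_i(\om,\cdot)$ maps $[-M_i,M_i]$ into itself. We let $u_i(\om)$ be its smallest fixed point in this interval, which is a Borel function of $\om$. Note that $1+M_i\le(1+L_\la)e^{2L_\la T}$.

Let $\Gamma_h$ be the set of all triples $(\la,(t_i,\om),u_i(\om))$ obtained in this way. Write $\pi(s)$ for the last node not exceeding $s$, and $\hat X$ for the polygonal interpolation of $X$. Concatenating the backward SDEs above, we associate with each $(\la,(t,\om),y)\in\Gamma_h$ a triple $(X,Y,Z)$ such that $X=\om$ on $[0,t]$, $Y_t=y$, $Y_T=\xi(\hat X)+\la$, and
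\begin{equation}\label{traj}
dX_s=\sigma\big(\pi(s),X_{\pi(s)},Y_{\pi(s)}\big)dW_s,\qquad dY_s=-F^\la\big(\pi(s),\hat X,Y_{\pi(s)},Z_s\big)ds+Z_s\cdot dW_s .
\end{equation}
By construction,
\begin{equation}\label{flow}
\big(\la,(\pi(s),\hat X),Y_{\pi(s)}\big)\in\Gamma_h\quad\text{a.s., for each }s\in[t,T].
\end{equation}

We treat exact solutions as the case $h=0$. Let $\Gamma_0$ be the set of all $(\la,\theta,y)$ such that $y$ is the initial value of an FBSDE solution for $(P_\la)$ from $\theta$. Then \eqref{traj} holds with $\pi(s)=s$ and $\hat X=X$. So does \eqref{flow}: on the canonical space of $(X,Y,W)$, almost every regular conditional law given the past up to $s$ defines a solution from $(s,X)$ with initial value $Y_s$; see \cite[Section 6.1]{SV}. By Girsanov's theorem and Gronwall's lemma, $|Y|$ is bounded by a constant which is locally uniform in $\la$. The same is true for $h>0$.

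Finally, let $\Gamma$ be the set of all limits of sequences $(\la_k,\theta_k,y_k)\in\Gamma_{h_k}$ with $h_k\to0$, where $h_k=0$ is allowed. This set is closed and contains $\Gamma_0$. Its fibers over $(\la,\theta)$ are nonempty, because polygonal paths are dense, and they are bounded locally uniformly in $\la$. We define
\[
\ol u^\la(\theta):=\max\{y:(\la,\theta,y)\in\Gamma\},\qquad\ul u^\la(\theta):=\min\{y:(\la,\theta,y)\in\Gamma\}.
\]
These functions are respectively upper and lower semicontinuous in $(\la,\theta)$.

\subsection{Proof of Theorem \ref{thm:wellposed}}

\noindent{\bf 1.} We first identify the terminal values. Let $(\la_k,\theta_k,y_k)\in\Gamma_{h_k}$ converge to $(\la,(T,\om),y)$, with $h_k\to0$. Let $(X^k,Y^k,Z^k)$ be the associated processes, and write $\theta_k=(s_k,\om^k)$. Remove the dependence of the generator on $z$ by a change of measure $\Q_k$ with bounded kernel. Then $y_k=\E^{\Q_k}[\xi(\hat X^k)]+\la_k+O(T-s_k)$. Since $\hat X^k\to\om$ in law under $\Q_k$, we get $y=\xi(\om)+\la$.

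\medskip
\noindent{\bf 2.} We show that $\ol u^\la$ is a subsolution. The proof that $\ul u^\la$ is a supersolution is symmetric. Let $\theta=(t,\om)$ with $t<T$, let $y:=\ol u^\la(\theta)$, and let $(\alpha,p,\gamma)\in\ul\cJ\ol u^\la(\theta)$. Assume for contradiction that
\[
-c:=\alpha+G^\la(\theta,y,p,\gamma)<0 .
\]
Set $\varphi(s,x):=y+\alpha(s-t)+p\cdot(x-\om_t)+\frac12\gamma(x-\om_t)\cdot(x-\om_t)$. As $\ol u^\la$ is bounded, there is a bounded modulus $\e$ such that
\begin{equation}\label{jet}
\ol u^\la(\theta')-\varphi[\theta']\le\e(\varrho)\varrho\quad\text{for all }\theta'\succeq\theta,\qquad\text{where }\varrho:=t'-t+r(\theta,\theta')^2 .
\end{equation}

Choose $(\la_k,\theta_k,y_k)\in\Gamma_{h_k}$ converging to $(\la,\theta,y)$, with $h_k\to0$, and use the notation of Step 1. The process $\Delta^k_s:=\varphi(s,X^k_s)-Y^k_s$ satisfies $\Delta^k_{s_k}\to0$. By It\^o's formula, $d\Delta^k_s=\mu^k_sds+\zeta^k_s\cdot dW_s$, where
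\[
\zeta^k_s=(\sigma^k_s)^{\rm T}D\varphi(s,X^k_s)-Z^k_s,\qquad\mu^k_s=\alpha+\tfrac12\sigma^k_s(\sigma^k_s)^{\rm T}:\gamma+F^{\la_k}\big(\pi_k(s),\hat X^k,Y^k_{\pi_k(s)},Z^k_s\big),
\]
and $\sigma^k_s$ is the diffusion coefficient in \eqref{traj}. Let $D^k_s:=\dd\big((\pi_k(s),\hat X^k),\theta\big)+|X^k_s-\om_t|$. We have
\[
|Z^k_s-(\sigma^k_s)^{\rm T}p|\le|\zeta^k_s|+CD^k_s,\qquad|Y^k_{\pi_k(s)}-y|\le|\Delta^k_{\pi_k(s)}|+C\big(D^k_s+(D^k_s)^2\big).
\]
Assumption \ref{assum} therefore yields
\begin{equation}\label{drift}
\mu^k_s\le-c+C|\Delta^k_{\pi_k(s)}|+C|\zeta^k_s|+Ce^k_s,\qquad e^k_s:=|\la_k-\la|+\rho(D^k_s)+(D^k_s)^{1/2}+(D^k_s)^2 .
\end{equation}

Let $\Q_k$ now be the change of measure, with kernel bounded by $C$, which removes the term $C|\zeta^k_s|$. Under $\Q_k$, the drift and diffusion of $X^k$ are bounded uniformly in $k$. Hence the laws of $X^k$ are tight, $\hat X^k-X^k\to0$ in probability, and $\limsup_k\E^{\Q_k}[e^k_s]\to0$ as $s\downarrow t$. Consider the bounded function
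\[
g(s):=\limsup_k\E^{\Q_k}|\Delta^k_{\pi_k(s)}|,\qquad s>t .
\]
By \eqref{drift} and Fatou's lemma,
\begin{equation}\label{mean}
\limsup_k\E^{\Q_k}\big[\Delta^k_{\pi_k(s)}\big]\le-c(s-t)+C\int_t^sg(s')ds'+o(s-t).
\end{equation}

Next we bound the negative part. Let $(X,\upsilon)$ be any limit in law of $(\hat X^k,Y^k_{\pi_k(s)})$ under $\Q_k$. Then $X=\om$ on $[0,t]$. By \eqref{flow} and the Skorokhod representation theorem, $(\la,(s,X),\upsilon)\in\Gamma$ a.s., so that $\upsilon\le\ol u^\la(s,X)$. Moreover, the variable $\varrho$ associated with $\theta'=(s,X)$ satisfies $\E[\varrho^2]\le C(s-t)^2$. By \eqref{jet}, the Cauchy--Schwarz inequality and uniform integrability,
\[
\limsup_k\E^{\Q_k}\big[(\Delta^k_{\pi_k(s)})^-\big]=o(s-t).
\]
Since $|\Delta|=\Delta+2\Delta^-$, we deduce from \eqref{mean} that
\[
0\le g(s)\le-c(s-t)+C\int_t^sg(s')ds'+o(s-t).
\]
As $g$ is bounded, this first gives $g(s)=O(s-t)$. The integral is then $o(s-t)$, and we reach a contradiction for $s$ close to $t$.

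\medskip
\noindent{\bf 3.} Let $u$ be any subsolution of $(P_\la)$. Theorem \ref{thm:comparison} gives $u<\ul u^{\la'}\le\ol u^{\la'}$ for every $\la'>\la$. Letting $\la'\downarrow\la$ and using upper semicontinuity in $\la$, we get $u\le\ol u^\la$. So $\ol u^\la$ is the largest subsolution, and symmetrically $\ul u^\la$ is the smallest supersolution. The choice $u=\ol u^\la$ gives (i). Statement (ii) follows from \eqref{flow} with $h=0$.

By (i), the intervals $[\ul u^\la(\theta),\ol u^\la(\theta)]$, $\la\in\R$, are pairwise disjoint. Only countably many of them can have positive length, which is (iii). Apply (iii) on a countable dense subset of $\Theta$. For all but countably many $\la$, the set $\{\ol u^\la=\ul u^\la\}$ is then dense. It is a $G_\delta$ because $\ol u^\la-\ul u^\la$ is nonnegative and upper semicontinuous. At each of its points both functions are continuous, by their semicontinuity and their order. This proves (iv).\qed

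\section{Formation of a shock}\label{sec:shock}

This section proves Theorem \ref{thm:shock}. We chain Markovian solutions on intervals accumulating at $T/2$. Along \emph{every} path, the value at the end of an interval will be a contraction of the value at its beginning. The terminal value then forgets the value at time $T/2$.

Choose a unit vector $e$ such that $\mathsf a(y):=a(y)e\cdot e$ is nonconstant. Since $F=0$, an affine change of the variable $y$, possibly decreasing, preserves the form of \eqref{ppde-intro} and \eqref{fbsde-intro}. We may therefore assume that $\mathsf a'<0$ on $[-2,2]$, and we prove the theorem with $y_\pm=\pm1$. The function $m(y):=e^{-\mathsf a(y)/2}$ then satisfies $m'\ge m_0>0$ on $[-2,2]$.

\subsection{One step}

Fix $\nu\in(0,1)$. Let $E$ be the H\"older space of functions in $C^{1+\nu/2,2+\nu}([0,1]\times\R)$ which are $2\pi$-periodic in $x$.

\begin{lem}\label{lem:step}
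There are $\kappa_0>0$ and smooth maps $(y,\kappa)\mapsto w(\cdot\,;y,\kappa)\in E$ and $(y,\kappa)\mapsto S(y,\kappa)\in\R$ on $[-2,2]\times[-\kappa_0,\kappa_0]$ such that
\[
\pa_sw+\tfrac12\mathsf a(w)\pa^2_{xx}w=0,\qquad w(0,0)=y,\qquad w(1,x)=y+\kappa\big(\cos x-m(y)\big)+\kappa^2S(y,\kappa).
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto periodic functions of mean zero. We solve
\[
\Big(\pa_sw+\tfrac12\mathsf a(w)\pa^2_{xx}w,\ \ \Pi w(1,\cdot)-\kappa\cos,\ \ w(0,0)-y\Big)=0 .
\]
The left-hand side is a smooth map of $(w,y,\kappa)$ with values in $C^{\nu/2,\nu}\times\Pi C^{2+\nu}\times\R$. It vanishes when $\kappa=0$ and $w\equiv y$. At such a point, its derivative in $w$ is
\[
\phi\mapsto\big(\pa_s\phi+\tfrac12\mathsf a(y)\pa^2_{xx}\phi,\ \Pi\phi(1,\cdot),\ \phi(0,0)\big).
\]
This is an isomorphism, by Schauder's theory for the heat equation. The implicit function theorem, applied along the compact set $[-2,2]\times\{0\}$, provides $w$. Solving the linearized problem gives
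\[
\pa_\kappa w(s,x;y,0)=e^{-\mathsf a(y)(1-s)/2}\cos x-m(y).
\]
Since $w(1,x)-\kappa\cos x$ does not depend on $x$, Taylor's formula in $\kappa$ concludes.
\end{proof}

Let $k_0$ be a large integer. For $k\ge k_0-1$, set
\[
c_k:=k^{-3/5},\qquad r_k:=\Big(1+\sum_{i>k}c_i^2\Big)^{1/2},\qquad J_k:=(-r_k,r_k).
\]
Then $r_{k-1}^2-r_k^2=c_k^2$ and $[-1,1]\subset J_k\subset\ol J_k\subset J_{k-1}$. We take $k_0$ so large that $r_{k_0-1}\le2$ and $4c_{k_0}\le\kappa_0$. For $k\ge k_0$ and $y\in J_k$, define
\[
q_k(y):=r_k^2-y^2,\qquad w_k(s,x;y):=w\big(s,x;y,c_kq_k(y)\big),\qquad\Phi_k(y,x):=w_k(1,x;y).
\]
For every order, the derivatives of $\Phi_k(y,x)-y$ in $(y,x)$ are $O(c_k)$, uniformly in $k$.

The key fact is that $\Phi_k(\cdot,x)$ contracts the hyperbolic metrics $dy/q_k(y)$, for every $x$.

\begin{lem}\label{lem:contraction}
If $k_0$ is large enough, there is $\beta>0$ such that, for all $k\ge k_0$, $y\in J_k$ and $x\in\R$, we have $\Phi_k(y,x)\in J_k$ and
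\[
\frac{|\pa_y\Phi_k(y,x)|}{q_{k-1}(\Phi_k(y,x))}\le\frac{1-\beta c_k^{3/2}}{q_k(y)} .
\]
\end{lem}

\begin{proof}
Write $c=c_k$, $q=q_k(y)$, $\Phi=\Phi_k(y,x)$ and $A=\cos x-m(y)$. By Lemma \ref{lem:step}, $\Phi-y=cqA+c^2q^2S$. Hence, uniformly in $(y,x)$,
\[
q_k(\Phi)=q-(\Phi-y)(\Phi+y)=q\big(1-2cyA+O(c^2)\big),\qquad\pa_y\Phi=1-2cyA-cq\,m'(y)+O(c^2).
\]
For large $k_0$ we thus have $0<q_k(\Phi)\le2q$ and $\pa_y\Phi>0$. In particular $\Phi\in J_k$. The terms $2cyA$ cancel in the quotient, so that
\[
\frac{q\,\pa_y\Phi}{q_k(\Phi)}\le1-m_0cq+Cc^2,\qquad\text{while}\qquad\frac{q_k(\Phi)}{q_{k-1}(\Phi)}=\frac{q_k(\Phi)}{q_k(\Phi)+c^2}\le1-\frac{c^2}{2q+c^2}.
\]
If $q\ge\sqrt c$, the first quotient is at most $1-m_0c^{3/2}+Cc^2$ and the second is at most $1$. If $q<\sqrt c$, the first is at most $1+Cc^2$ and the second is at most $1-c^{3/2}/3$. In both cases, their product is at most $1-\beta c^{3/2}$ for small $c$, with $\beta:=\frac12(m_0\wedge\frac13)$.
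\end{proof}

\subsection{The terminal condition}

For $k\ge k_0$, set
\[
t_k:=\frac T2\Big(1+\frac{k_0}k\Big),\qquad h_k:=t_k-t_{k+1},\qquad x_k(\om):=\frac{e\cdot(\om_{t_k}-\om_{t_{k+1}})}{\sqrt{h_k}} .
\]
Thus $t_{k_0}=T$ and $t_k\downarrow T/2$. Each $x_k$ is a linear functional on $\Omega$ of norm at most $Ck$. Given $\om$, consider the recursion, which runs forward in time,
\begin{equation}\label{recursion}
y_k=\Phi_k\big(y_{k+1},x_k(\om)\big).
\end{equation}
Let $k_0\le j\le k$. If $y_k\in J_k$, then $y_j$ is well defined and lies in $J_j$. We have $q_{k-1}\ge c_k^2$ on $J_k$, and $q_{j-1}\le4$. Lemma \ref{lem:contraction} therefore gives
\begin{equation}\label{forget}
\Big|\frac{\pa y_j}{\pa y_k}\Big|\le\frac4{c_k^2}\prod_{i=j}^{k-1}\big(1-\beta i^{-9/10}\big)\le4k^{6/5}\exp\big(-\beta(k^{1/10}-j^{1/10})\big).
\end{equation}

Let $y^n_j(\om)$, $j\le n$, be the solution of \eqref{recursion} with $y^n_n=0$. By \eqref{forget}, the series $\sum_n|y^{n+1}_j-y^n_j|$ converges uniformly in $\om$. So $y^n_j$ converges uniformly, as $n\to\infty$, to a limit $\xi_j$. This limit depends only on the increments of $\om$ over $[T/2,t_j]$. The sequence $(\xi_k(\om))_k$ satisfies \eqref{recursion}, and $\xi_k(\om)\in J_k$ because $\xi_{k+1}(\om)\in\ol J_{k+1}\subset J_k$. Using \eqref{forget} once more, we see that
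\begin{equation}\label{unique}
(\xi_k(\om))_{k\ge k_0}\text{ is the only solution of \eqref{recursion} with $y_k\in J_k$ for all $k\ge k_0$.}
\end{equation}
We define the terminal condition by $\xi:=\xi_{k_0}$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:smooth}
The function $\xi$ is bounded and has bounded Fr\'echet derivatives of all orders.
\end{lem}

\subsection{Proof of Theorem \ref{thm:shock}}

\noindent{\bf 1.} We solve the FBSDE on one interval. Let $W^k_s:=(W_{t_{k+1}+sh_k}-W_{t_{k+1}})/\sqrt{h_k}$ for $s\in[0,1]$. For $y\in J_k$, let $X^{k,y}$ be the strong solution of
\[
dX^{k,y}_s=\sigma\big(w_k(s,e\cdot X^{k,y}_s;y)\big)dW^k_s,\qquad X^{k,y}_0=0 .
\]
The coefficient is Lipschitz in $(x,y)$, uniformly in $k$. Hence $\E|X^{k,y}_1-X^{k,y'}_1|^2\le C|y-y'|^2$.

By It\^o's formula and Lemma \ref{lem:step}, $w_k(s,e\cdot X^{k,y}_s;y)$ is a bounded martingale. It starts from $y$ and ends at $y+N_k(y)$, where $N_k(y):=\Phi_k(y,e\cdot X^{k,y}_1)-y$. The variable $N_k(y)$ is independent of the past of $W$ up to $t_{k+1}$, and
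\begin{equation}\label{increments}
\E[N_k(y)]=0,\qquad|N_k(y)|\le Cc_k,\qquad\E|N_k(y)-N_k(y')|^2\le Cc_k^2|y-y'|^2 .
\end{equation}

\medskip
\noindent{\bf 2.} Fix $y\in[-1,1]$. Define $U^n_n:=y$, and $U^n_k:=U^n_{k+1}+N_k(U^n_{k+1})$ for $k_0\le k<n$. Martingale increments are orthogonal and $\sum_ic_i^2<\infty$. For $k\le n\le n'$, we therefore get from \eqref{increments} that
\[
\E|U^{n'}_k-U^n_k|^2\le\prod_{i\ge k_0}(1+Cc_i^2)\;\E|U^{n'}_n-y|^2\le C\sum_{i\ge n}c_i^2 .
\]
Hence $U^n_k$ converges in $L^2$ to a limit $U_k$, which is measurable with respect to $W$ up to $t_k$. We have $U_k=U_{k+1}+N_k(U_{k+1})\in J_k$, and $U_k\to y$ in $L^2$ as $k\to\infty$.

Now let $(t,\om)\in[0,T/2]\times\Omega$. Set $Y:=y$ on $[t,T/2]$, and
\[
Y_{t_{k+1}+sh_k}:=w_k\big(s,e\cdot X^{k,U_{k+1}}_s;U_{k+1}\big),\qquad s\in[0,1],\ k\ge k_0 .
\]
Then $Y$ is a bounded martingale in the filtration of $W$, with $Y_{t_k}=U_k$. It is continuous, including at $T/2$ by backward martingale convergence. So $dY=Z\cdot dW$ for some $Z$.

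Let $X:=\om$ on $[0,t]$ and $dX=\sigma(Y)dW$ on $[t,T]$. On $[t_{k+1},t_k]$, the increments of $X$ are those of $\sqrt{h_k}\,X^{k,U_{k+1}}$. Thus $Y_{t_k}=\Phi_k(Y_{t_{k+1}},x_k(X))$ for all $k$, and \eqref{unique} gives
\begin{equation}\label{identify}
Y_{t_k}=\xi_k(X)\quad\text{for all }k\ge k_0,\qquad\text{in particular }Y_T=\xi(X).
\end{equation}
This proves (i). Statement (ii) follows from (i) and Theorem \ref{thm:wellposed} (ii).

\medskip
\noindent{\bf 3.} Suppose that $v$ is a viscosity solution of $(P_0)$. It is then bounded and continuous. We show by induction that $v(t_k,\cdot)=\xi_k$. This holds for $k=k_0$. Assume that it holds for $k$, fix $\om$, and set
\[
\phi(t,x):=w_k\Big(\frac{t-t_{k+1}}{h_k},\frac{e\cdot(x-\om_{t_{k+1}})}{\sqrt{h_k}};\,\xi_{k+1}(\om)\Big),\qquad t\in[t_{k+1},t_k].
\]
Then $\LL^0\phi=0$, and $\phi$ and $D^2\phi$ are bounded. By \eqref{recursion} and the induction hypothesis, $v=\phi$ at all extensions of $(t_{k+1},\om)$ up to time $t_k$.

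Let $\psi_\e:=\e e^{N(t_k-t)}(1+|x|^2)$. Since $a$ is bounded and Lipschitz,
\[
\LL^0(\phi+\psi_\e)\ge(N-C)\psi_\e\ge0\qquad\text{and}\qquad\LL^0(\phi-\psi_\e)\le-(N-C)\psi_\e\le0
\]
for $N$ large, independently of $\e$. Apply Proposition \ref{prop:partial} on $[t_{k+1},t_k]\times\ol B$, where the ball $B$ is so large that $\psi_\e\ge\sup|v|+\sup|\phi|$ on its boundary. Letting $\e\to0$, we get $v(t_{k+1},\om)=\phi(t_{k+1},\om_{t_{k+1}})=\xi_{k+1}(\om)$. This completes the induction.

Finally, take the solution of Step 2 started from $(T/2,0)$ with $Y_{T/2}=y$. By \eqref{identify}, $v(t_k,X)=Y_{t_k}$. Letting $k\to\infty$ gives $v(T/2,0)=y$. Since $y\in[-1,1]$ is arbitrary, this is absurd, and (iii) is proved.\qed

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:BP}}

Set $f_0:=f$, $\cC_0:=\cC$ and $\e_k:=\frac14\eta\,8^{-k}$. For $k\ge1$, choose $\theta_k\in\cC_{k-1}$ such that
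\[
m_k:=f_{k-1}(\theta_k)\ge\max\Big\{f_{k-1}(\theta_{k-1}),\ \sup_{\cC_{k-1}}f_{k-1}-\e_k\Big\}.
\]
Let $x_k$ be the final position of $\theta_k$. For $\theta=(t,\om)$, define
\[
f_k(\theta):=f_{k-1}(\theta)-\eta2^{-k}|\om_t-x_k|^2,\qquad\cC_k:=\{\theta\in\cC_{k-1}:\theta\succeq\theta_k,\ r(\theta_k,\theta)\le2^{-k}\}.
\]
Then $\theta_k\in\cC_k$ and $f_k(\theta_k)=m_k$, so $(m_k)$ is nondecreasing. For $j>k$,
\[
m_k\le m_j\le f_k(\theta_j)\le m_k+\e_k-\eta2^{-k}|x_j-x_k|^2,
\]
and therefore $|x_j-x_k|\le2^{-k-1}$.

The times of the points $\theta_k$ are nondecreasing, and $r(\theta_k,\theta_j)\le2^{-k}$ for $j>k$. Thus $(\theta_k)$ is a Cauchy sequence. Its limit $\hat\theta$ lies in every $\cC_k$, and its final position is within $2^{-k-1}$ of $x_k$. Let $f_\infty:=f-\psi$, the uniform limit of the $f_k$. By upper semicontinuity, $f_\infty(\hat\theta)\ge\lim_km_k\ge f(\theta_0)$. In particular $f(\hat\theta)\ge f(\theta_0)$.

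Now let $\theta\in\cC$ with $\theta\succeq\hat\theta$ and $r(\hat\theta,\theta)\le2^{-k-1}$. For each $i\le k$, the new part of the path stays within $2^{-k-1}+2^{-i-1}\le2^{-i}$ of $x_i$. Hence $\theta\in\cC_k$, and
\[
f_\infty(\theta)\le f_k(\theta)\le m_{k+1}+\e_{k+1}\le f_\infty(\hat\theta)+\e_{k+1}.
\]
Taking $k$ as large as possible gives the remainder $O(r(\hat\theta,\theta)^3)$.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}

We claim that, for every $p\ge1$, there are constants $C_p$ and $N_p$ such that
\begin{equation}\label{derivatives}
\sup_\om\|D^py^n_j(\om)\|\le C_p\,j^{N_p}\qquad\text{for all }k_0\le j\le n .
\end{equation}
Assume this for all orders smaller than $p$. Differentiating \eqref{recursion} $p$ times gives
\[
D^py^n_k=\pa_y\Phi_k(y^n_{k+1},x_k)\,D^py^n_{k+1}+\mathcal R^n_k .
\]
The remainder $\mathcal R^n_k$ is a finite sum of terms. Each is a derivative of $\Phi_k$ multiplied by at most $p$ factors, which are either $Dx_k$ or derivatives of $y^n_{k+1}$ of order smaller than $p$. Hence $\|\mathcal R^n_k\|\le Ck^N$, with $C$ and $N$ independent of $k$, $n$ and $\om$. Since $D^py^n_n=0$, iterating and using \eqref{forget} yields
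\[
\|D^py^n_j\|\le C\sum_{k\ge j}k^{N+2}\exp\big(-\beta(k^{1/10}-j^{1/10})\big)\le C'j^{N+3}.
\]
For the last inequality, split the sum at $k=2^{10}j$, beyond which $k^{1/10}-j^{1/10}\ge\frac12k^{1/10}$. This proves \eqref{derivatives}.

The functions $y^n_{k_0}$ thus converge uniformly to $\xi$, and their derivatives of each order are bounded uniformly in $n$. Apply Landau's inequality $\|D\phi\|_\infty^2\le C\|\phi\|_\infty\|D^2\phi\|_\infty$ successively to the differences $y^n_{k_0}-y^{n'}_{k_0}$ and to their derivatives. It shows that the derivatives of every order converge uniformly as well.\qed

\begin{thebibliography}{99}

\bibitem{Antonelli} F. Antonelli, Backward-forward stochastic differential equations, \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

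\bibitem{Barlow} M. T. Barlow, One dimensional stochastic differential equations with no strong solution, \emph{J. London Math. Soc.} 26 (1982).

\bibitem{BP} J. M. Borwein and D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{CarmonaDelarue} R. Carmona and F. Delarue, Singular FBSDEs and scalar conservation laws driven by diffusion processes, \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{CGRR} A. Cosso, F. Gozzi, M. Rosestolato and F. Russo, Path-dependent Hamilton--Jacobi--Bellman equation: uniqueness of Crandall--Lions viscosity solutions, arXiv:2107.05959.

\bibitem{Delarue} F. Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, \emph{Stochastic Process. Appl.} 99 (2002).

\bibitem{DF} P. Diaconis and D. Freedman, Iterated random functions, \emph{SIAM Rev.} 41 (1999).

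\bibitem{Dupire} B. Dupire, Functional It\^o calculus, preprint (2009).

\bibitem{EKTZ} I. Ekren, C. Keller, N. Touzi and J. Zhang, On viscosity solutions of path dependent PDEs, \emph{Ann. Probab.} 42 (2014).

\bibitem{ETZ1} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part I, \emph{Ann. Probab.} 44 (2016).

\bibitem{ETZ2} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part II, \emph{Ann. Probab.} 44 (2016).

\bibitem{EvansSpruck} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, \emph{J. Differential Geom.} 33 (1991).

\bibitem{HRT} K. Hu, Z. Ren and N. Touzi, On path-dependent multidimensional forward-backward SDEs, \emph{Numer. Algebra Control Optim.} 13 (2023).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).

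\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MPY} J. Ma, P. Protter and J. Yong, Solving forward-backward stochastic differential equations explicitly: a four step scheme, \emph{Probab. Theory Related Fields} 98 (1994).

\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang, On well-posedness of forward-backward SDEs: a unified approach, \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{RTZ} Z. Ren, N. Touzi and J. Zhang, Comparison of viscosity solutions of semi-linear path-dependent PDEs, arXiv:1410.7281.

\bibitem{RTZ2} Z. Ren, N. Touzi and J. Zhang, Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{TangZhou} S. Tang and J. Zhou, Viscosity solutions of second order path-dependent partial differential equations and applications, arXiv:2405.06309.

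\bibitem{Tsirelson} B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, \emph{Theory Probab. Appl.} 20 (1975).

\bibitem{Zhou} J. Zhou, Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications, \emph{Ann. Appl. Probab.} 33 (2023).

\end{thebibliography}

\end{document}
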